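\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BGb}{\overline{B\Gamma}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\begin{center}
{\bf\Large Chern--Simons torsion in discrete volume-preserving
diffeomorphism groups and the Novikov conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
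\end{center}

\begin{abstract}\noindent
We find direct summands $\Q/\Z$ in the homology of discrete
volume-preserving diffeomorphism groups, and in the homotopy groups of their
plus constructions, without using any action of a compact group.
In particular, $\pi_3$ of the plus construction has such a summand for every
closed simply connected manifold of dimension at least $16$ with rationally
trivial first Pontryagin class. For stably parallelizable manifolds of these
dimensions with $b_1=0$, we show that Chern--Simons invariants detect torsion
in $\pi_3$ exactly when the manifold is rationally inessential, provided that
the fundamental group satisfies the Novikov conjecture. Conversely, this
dichotomy implies the Novikov conjecture for all groups.
\end{abstract}

\begin{center}
{\bf MSC 2020}\quad 57R50, 57R32, 57R67, 58D05, 20J06
\end{center}

\tableofcontents

\section{Introduction}\label{sec1}

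Nosaka \cite{Nos1} proved that the third homology of the discrete group of
volume-preserving diffeomorphisms of $S^3$ contains $(\Q/\Z)^2$. He found
$\Q/\Z$ for certain other spherical space forms, and lifted a copy of $\Q/\Z$
to $\pi_3$ of the plus construction. His cycles come from cyclic subgroups of
an $\SU(2)$-action, and Chern--Simons cocycles detect them. For hyperbolic
manifolds his construction gives a real-valued cocycle, which cannot detect
torsion. This leaves the question of which manifolds have such torsion, and of
what separates the two cases.

We show that in high dimensions symmetry is not needed, and that the dividing
line is given by the fundamental group.

Let $M$ be a closed connected oriented smooth manifold of dimension $n\ge3$,
with a volume form $v$ of total volume $1$. Write $\Diff_v(M)$ for the group of
diffeomorphisms preserving $v$, and $\GG_M$ for its identity component. For a
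topological group $G$ we write $G^\delta$ for the discrete group and
$H_*^{\rm gr}(G)=H_*(BG^\delta;\Z)$. If $b_1(M)=0$, then $\GG_M$ is perfect,
and $B\GG_M^+$ denotes the plus construction of $B\GG_M^\delta$. We call $M$
\emph{rationally inessential} if $[M]$ maps to zero in $H_n(B\pi_1M;\Q)$, and
\emph{rationally essential} otherwise. Manifolds with finite fundamental group
are rationally inessential, and aspherical manifolds are rationally essential.

There are three main results.

\begin{thm}[Inessential case]\label{main1}
Let $k=4i\ge4$ and $n\ge 3k+4$. Suppose that $M$ is rationally inessential and
that $p_i(M)=0$ in $H^k(M;\Q)$.
\begin{enumerate}
\item[\rm(i)] If $b_1(M)=0$, then $\pi_{k-1}(B\GG_M^+)$ has a direct summand
$\Q/\Z$.
\item[\rm(ii)] If $b_1(M)=\dots=b_{k-1}(M)=0$, then $H^{\rm gr}_{k-1}(G)$ has a
direct summand $\Q/\Z$ for every group $G$ with
$\GG_M\subset G\subset\Diff_v(M)$.
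\end{enumerate}
\end{thm}

For instance, both parts apply to exotic spheres of these dimensions that do
not bound spin manifolds. Such spheres have no nontrivial smooth
$\SU(2)$-action \cite{LY}.

The summands are detected by secondary invariants. An \emph{obstruction} of
degree $k$ in homology is a homomorphism $c:H_k(BG;\Z)\to\Z$ that vanishes on
the image of $H_k^{\rm gr}(G)$. An obstruction in homotopy is a homomorphism
$c:\pi_k(B\GG_M)\to\Z$ that vanishes on the image of $\pi_k(B\GG_M^+)$. Each
obstruction has a $\Q/\Z$-valued Chern--Simons invariant $\hat c$ on torsion
classes of degree $k-1$; see Definition~\ref{def:cs}. We say that $M$
\emph{has Chern--Simons torsion} if one of these invariants is nonzero on
$\pi_3(B\GG_M^+)$.

\begin{thm}[Essential case and the Novikov conjecture]\label{main2}
Let $\CC$ be the class of closed connected stably parallelizable manifolds of
dimension at least $16$ with $b_1=0$.
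\begin{enumerate}
\item[\rm(i)] Every rationally inessential $M\in\CC$ has Chern--Simons torsion.
\item[\rm(ii)] If $M\in\CC$ is rationally essential and $\pi_1M$ satisfies the
Novikov conjecture, then $\pi_4(B\GG_M^+)\to\pi_4(B\GG_M)$ is rationally
surjective, and $M$ has no Chern--Simons torsion.
\item[\rm(iii)] If the Novikov conjecture fails for some group, then some
rationally essential $M\in\CC$ has Chern--Simons torsion.
\end{enumerate}
Hence the Novikov conjecture holds for all groups if and only if the members of
$\CC$ with Chern--Simons torsion are exactly the rationally inessential ones.
\end{thm}

Both theorems rest on the following one, which holds in every dimension
$n\ge3$.

\begin{thm}[Every obstruction produces torsion]\label{main3}
Let $\GG_M\subset G\subset\Diff_v(M)$, and let $c_1,\dots,c_d$ be linearly
independent obstructions of degree $k$ in homology. Then
$H^{\rm gr}_{k-1}(G)$ has a direct summand isomorphic to $(\Q/\Z)^d$ on which
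$(\hat c_1,\dots,\hat c_d)$ has finite kernel. If $b_1(M)=0$ and $k\ge4$, the
same holds for obstructions in homotopy and the group $\pi_{k-1}(B\GG_M^+)$.
\end{thm}

\noindent\textbf{Proof strategy.}
McDuff's theorem describes $BG^\delta$, up to homology, by lifts of tangent
bundles to the Haefliger space $B\Gamma$ of volume-preserving foliations. The
map $B\Gamma\to B\SO(n)$ has a section after $p$-completion, assembled from
$p$-toral subgroups of $\SO(n)$. This proves Theorem~\ref{main3}. Thus
rotations of the tangent spaces take over the role of rotations of the manifold.

The transverse volume class of a foliation annihilates its normal Pontryagin
classes, which gives an obstruction. To show that it is nonzero we need an
$M$-bundle over $S^k$ whose class $p_i$ is a nonzero multiple of the
fundamental class of the base. We construct it by surgery. The surgery
obstruction is, rationally, a multiple of the image of $[M]$ under the assembly
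map, and this is where the Novikov conjecture enters.

\medskip
\noindent\textbf{Further results and relation to earlier work.}
Example~\ref{ex:three} extends the homological results of \cite{Nos1} for
$3$-manifolds to all spherical space forms and to Brieskorn spheres.

Theorem~\ref{main3} is modelled on Milnor's theorem \cite{Mil} that
$BG^\delta\to BG$ is split surjective on homology with finite coefficients for
Lie groups with finitely many components. The idea of playing a real vanishing
theorem against finite coefficients goes back to Bott and Heitsch \cite{BH}.
Nariman \cite{Nar1,Nar2} has used Haefliger spaces to study finite coefficients
and flatness up to bordism for diffeomorphism groups. Secondary classes in the
volume-preserving setting were studied by McDuff \cite{McD2}, Hurder
\cite{Hur} and Reznikov \cite{Rez}; see \cite{Nos2} for recent work on periods
of the volume class. Our construction of bundles follows the method of
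\cite{HSS,KKR}. Theorem~\ref{main2} is close in spirit to Weinberger's work
\cite{Wei} relating group actions to the Novikov conjecture.

We do not compute the whole torsion subgroup of any of these groups.
Theorems~\ref{main1} and~\ref{main3} are lower bounds, and
Theorem~\ref{main2}(ii) excludes only torsion that Chern--Simons invariants can
detect; see Section~\ref{sec:question}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} recalls McDuff's theorem and defines the invariants
$\hat c$. Theorems~\ref{main3}, \ref{main1} and~\ref{main2} are proved in
Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, respectively.

\medskip
\noindent\textbf{Conventions.}
Diffeomorphism groups carry the $C^\infty$ topology, and $G$ is a group with
$\GG_M\subset G\subset\Diff_v(M)$. By Moser's theorem $\Diff_v(M)$ is homotopy
equivalent to $\Diff^+(M)$. For $k\ge2$, a class $\alpha\in\pi_k(BG)$ therefore
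corresponds to a smooth bundle $q:E_\alpha\to S^k$ whose fibre over the base
point is identified with $M$. We write $s$ for the generator of $H^k(S^k;\Z)$.

\section{Haefliger spaces and secondary invariants}\label{sec2}

\subsection{Review of McDuff's theorem}

Let $B\Gamma$ be the classifying space of the \'etale groupoid of germs of
diffeomorphisms of $\R^n$ preserving the standard volume form. The normal
bundle gives a map $B\Gamma\to B\SO(n)$, which we regard as a fibration with
fibre $\BGb$. Let $w\in H^n(B\Gamma;\R)$ be the transverse volume class.

Consider the space of lifts to $B\Gamma$ of the tangent map $M\to B\SO(n)$. Let
$S$ be the component containing the lift given by the foliation of $(M,v)$ by
points. The homotopy fibre $\overline{BG}$ of $BG^\delta\to BG$ carries a
foliated $M$-product, which defines a map $\overline{BG}\to S$.

\begin{fact}[Haefliger, Thurston, McDuff; see \cite{Hae,McD1}]\label{fact:mcduff}
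Let $n\ge3$.
\begin{enumerate}
\item[(i)] $\BGb$ is $(n-1)$-connected, $w$ induces an isomorphism
$\pi_n(\BGb)\cong\R$, and $\pi_{n+1}(\BGb)=0$.
\item[(ii)] The map $\overline{BG}\to S$ is an isomorphism on integral homology.
\end{enumerate}
\end{fact}

By (i) and obstruction theory, $S$ consists of all lifts for which the pullback
of $w$ is $[v]$.

Let $q:E_G\to BG$ be the universal $M$-bundle, and let $T:E_G\to B\SO(n)$
classify its vertical tangent bundle. For a fibration $Y\to B\SO(n)$, let
$P_G(Y)\to BG$ be the fibration whose fibre over $b$ is the space of lifts of
$T|_{q^{-1}(b)}$ to $Y$. This is functorial in $Y$, and a section of
$Y\to B\SO(n)$ gives a section of $P_G(Y)\to BG$. Let $P_G\subset P_G(B\Gamma)$
be the subfibration with fibre $S$.

\begin{lem}\label{lem:model}
There is an integral homology equivalence $BG^\delta\to P_G$ over $BG$. If
$b_1(M)=0$, it induces a weak equivalence $B\GG_M^+\simeq P_{\GG_M}$.
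\end{lem}

\begin{proof}
The horizontal foliation of the universal flat bundle defines the map. On
homotopy fibres over $BG$ it is the map of Fact~\ref{fact:mcduff}(ii), so the
first claim follows by comparing Serre spectral sequences. If $b_1(M)=0$, then
$H^{n-1}(M;\pi_n\BGb)$ and $H^n(M;\pi_{n+1}\BGb)$ vanish. Hence $S$ and
$P_{\GG_M}$ are simply connected, and the second claim follows from Whitehead's
theorem.
\end{proof}

We also need a well-known form of Bott's vanishing theorem; compare \cite{Hur}.

\begin{lem}\label{lem:bott}
For $i\ge1$ we have $w\cup p_i=0$ in $H^*(B\Gamma;\R)$.
\end{lem}

\begin{proof}
Every homology class of $B\Gamma$ comes from a foliated manifold, so it
suffices to treat foliations. Let $I$ be the ideal of forms vanishing on the
leaves. The curvature of a Bott connection has entries in $I$, the transverse
volume form lies in $I^n$, and $I^{n+1}=0$.
\end{proof}

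\subsection{Chern--Simons invariants of torsion classes}

Let $h_*$ denote integral homology or homotopy. In the second case assume that
$G=\GG_M$, $b_1(M)=0$ and $k\ge4$. Write $\rho:P_G\to BG$ for the projection.
By Lemma~\ref{lem:model}, an obstruction is a homomorphism $c:h_k(BG)\to\Z$
with $c\circ\rho_*=0$. In both cases there is a natural exact sequence
\begin{equation}\label{eq:uct}
0\longrightarrow h_k(X)\otimes\Q/\Z\longrightarrow h_k(X;\Q/\Z)
\stackrel{\beta}{\longrightarrow} h_{k-1}(X)_{\rm tors}\longrightarrow0 .
\end{equation}
For homotopy, the middle term is $\bigoplus_p\varinjlim_r\pi_k(X;\Z/p^r)$.

\begin{defn}\label{def:cs}
Let $c$ be an obstruction, and let $x\in h_{k-1}(P_G)$ be a torsion element
with $\rho_*x=0$. Choose $y$ with $\beta y=x$. By \eqref{eq:uct}, $\rho_*y$
lies in $h_k(BG)\otimes\Q/\Z$. We put
\[
\hat c(x)=(c\otimes1)(\rho_*y)\in\Q/\Z .
\]
This is independent of $y$ because $c\circ\rho_*=0$.
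\end{defn}

In homology, $\hat c(x)$ is up to sign the value on $x$ of any class in
$H^{k-1}(BG^\delta;\R/\Z)$ whose Bockstein is the pullback of an integral class
on $BG$ inducing $c$. Cheeger--Chern--Simons classes are of this form.

\section{A $p$-adic section and the existence of torsion}\label{sec3}

\subsection{The section}

Fix a prime $p$, and let $X^\wedge$ denote the Bousfield--Kan $p$-completion
\cite{BK}. A compact Lie group is \emph{$p$-toral} if its identity component is
a torus and its group of components is a $p$-group.

\begin{fact}[Jackowski--McClure--Oliver {\cite[\S1]{JMO}}]\label{fact:jmo}
For a compact connected Lie group $K$ there is a category $\mathcal R$ of
orbits $K/Q$ and $K$-maps, with each $Q$ $p$-toral and with finite morphism
sets, such that
\[
\hocolim_{K/Q\in\mathcal R}\ EK\times_K K/Q\longrightarrow BK
\]
is an isomorphism on mod $p$ homology.
\end{fact}

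\begin{lem}\label{lem:section}
The map $B\Gamma^\wedge\to B\SO(n)^\wedge$ has a homotopy section.
\end{lem}

\begin{proof}
Let $K=\SO(n)$. The morphism sets of $\mathcal R$ are discrete, so we may
discretize the diagram of Fact~\ref{fact:jmo} and form
\[
Z=\hocolim_{K/Q\in\mathcal R}\ EK^\delta\times_{K^\delta}(K/Q)^\delta
\longrightarrow BK^\delta .
\]
On each object, the map to the original diagram is $BQ^\delta\to BQ$. Its
homotopy fibre is the classifying space of the discrete group $\R^{\dim Q}$,
which is mod $p$ acyclic. Hence $Z\to BK$ is a mod $p$ homology equivalence,
and $Z^\wedge\to BK^\wedge$ is a weak equivalence.

Taking germs at the origin of linear maps gives a map $BK^\delta\to B\Gamma$
over $BK$. The composite $BK^\wedge\simeq Z^\wedge\to B\Gamma^\wedge$ is the
required section.
\end{proof}

\begin{prop}\label{prop:split}
The homomorphism $\rho_*:h_k(P_G;\Q/\Z)\to h_k(BG;\Q/\Z)$ is split surjective.
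\end{prop}

\begin{proof}
It suffices to treat coefficients $\Z/p^\infty$ for each $p$. Let
$\widehat B\to B\SO(n)$ be the homotopy pullback of
$B\Gamma^\wedge\to B\SO(n)^\wedge$. It has a section by
Lemma~\ref{lem:section}, and hence so does $P_G(\widehat B)\to BG$. We show that
$P_G\to P_G(\widehat B)$ is an isomorphism on $h_k(-;\Z/p^\infty)$.

The spaces $\BGb$, $B\Gamma$ and $B\SO(n)$ are simply connected, so the fibre
of $\widehat B\to B\SO(n)$ is $\BGb{}^\wedge$. By \cite[VI.5.1]{BK} there are
exact sequences
\[
0\to\mathrm{Ext}(\Z/p^\infty,\pi_j\BGb)\to\pi_j(\BGb{}^\wedge)
\to\mathrm{Hom}(\Z/p^\infty,\pi_{j-1}\BGb)\to0 .
\]
Since $\R$ is uniquely divisible, Fact~\ref{fact:mcduff}(i) shows that
$\BGb{}^\wedge$ is $(n+1)$-connected. The fibre $\widehat S$ of
$P_G(\widehat B)\to BG$ is therefore simply connected. Hence the homotopy fibre
$R$ of $S\to\widehat S$ is connected. It is also the homotopy fibre of
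$P_G\to P_G(\widehat B)$.

Let $\Phi$ be the homotopy fibre of $B\Gamma\to\widehat B$, or equivalently of
$\BGb\to\BGb{}^\wedge$. It is $(n-1)$-connected. Its homotopy groups are
$\Z[1/p]$-modules, because completion of a simply connected space is a mod $p$
equivalence. The space $R$ is a component of the space of lifts to $B\Gamma$ of
a map $M\to\widehat B$. As $\widehat B$ is simply connected, the
Moore--Postnikov tower of $B\Gamma\to\widehat B$ is principal. It builds this
space of lifts by principal fibrations whose fibres
$\mathrm{Map}(M,K(\pi_j\Phi,j))$ are products of Eilenberg--MacLane spaces of
$\Z[1/p]$-modules, with connectivity tending to infinity. So $R$ is a nilpotent
$\Z[1/p]$-local space. Its reduced homology with coefficients $\Z/p^r$
vanishes, as do its homotopy groups with these coefficients in degrees at least
$3$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

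\begin{proof}[Proof of Theorem~\ref{main3}]
Choose $z_1,\dots,z_d\in h_k(BG)$ and $N\ge1$ with $c_a(z_b)=N\delta_{ab}$. Let
$\sigma$ be a right inverse of the map in Proposition~\ref{prop:split}, and
define
\[
\Theta:(\Q/\Z)^d\longrightarrow h_{k-1}(P_G),\qquad
\Theta(t)=\beta\sigma\Bigl(\sum_b z_b\otimes t_b\Bigr).
\]
By \eqref{eq:uct} we have $\rho_*\Theta(t)=\beta(\sum_b z_b\otimes t_b)=0$, and
Definition~\ref{def:cs} gives $\hat c_a(\Theta(t))=Nt_a$. Thus $\Theta$ has
finite kernel, and its image is isomorphic to $(\Q/\Z)^d$. The same formula
shows that $(\hat c_1,\dots,\hat c_d)$ has finite kernel on this image. A
divisible subgroup of an abelian group is a direct summand, and
Lemma~\ref{lem:model} identifies $h_{k-1}(P_G)$ with the group in the
statement.
\end{proof}

\begin{exa}[Dimension three]\label{ex:three}
Let $M$ be a rational homology $3$-sphere with a circle action that has no
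fixed point. By Moser's theorem we may assume that the action preserves $v$.
Let $e\in H^4(BG;\Q)$ be the transgression of $[v]$. Since $H_1(M;\Z)$ and
$H_2(M;\Z)$ are finite, the integral Serre spectral sequence shows that a
positive multiple of $e$ is integer-valued on $H_4(BG;\Z)$.

The class $e$ vanishes on $BG^\delta$, because $w$ extends $[v]$ to the total
space. It is nonzero on $BS^1$, because the Borel construction of the action
has finite-dimensional rational cohomology. Hence $H_3^{\rm gr}(G)$ has a
summand $\Q/\Z$. This covers all spherical space forms and all Brieskorn
homology spheres.
\end{exa}

\section{The Pontryagin obstruction and inessential manifolds}\label{sec4}

In this section $k=4i$, and $p_i(M)=0$ in $H^k(M;\Q)$.

\subsection{The Pontryagin obstruction}

Choose $N\ge1$ with $Np_i(M)=0$ in $H^k(M;\Z)$, and fix a null-homotopy of the
corresponding map $M\to K(\Z,k)$. For $\alpha\in\pi_k(BG)$, it lifts $N$ times
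the $i$-th Pontryagin class of the vertical tangent bundle to an element
\[
c_M(\alpha)\in H^k(E_\alpha,M;\Z)\cong H^k(D^k\times M,S^{k-1}\times M;\Z)
\cong\Z .
\]
This defines a homomorphism $c_M:\pi_k(BG)\to\Z$. As $S^k$ is stably
parallelizable,
\begin{equation}\label{eq:c}
N\,p_i(E_\alpha)=c_M(\alpha)\,q^*s .
\end{equation}

\begin{rem}
Suppose that $k=4$ and that $M$ is parallelized, and use the framing for the
null-homotopy, with $N=1$. Differentiation at a point gives a homomorphism
$\pi_3(G)\to\pi_3(\SO)=\Z$, and $c_M$ is $\pm2$ times this homomorphism. Up to
a nonzero constant, it is the period homomorphism of the invariant $3$-form on
$G$ given by the formula for the framing cocycle in \cite{Nos1}.
\end{rem}

\begin{lem}\label{lem:obstruction}
\begin{enumerate}
\item[\rm(i)] $c_M$ vanishes on the image of $\pi_k(P_G)$.
\item[\rm(ii)] If $b_1(M)=\dots=b_{k-1}(M)=0$ and $c_M\neq0$, then there is a
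nonzero obstruction of degree $k$ in homology.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\alpha$ lifts to $P_G$, then the vertical tangent bundle of $E_\alpha$
lifts to $B\Gamma$, and the pullback of $w$ restricts to $[v]$ on $M$. By
Lemma~\ref{lem:bott} and \eqref{eq:c},
\[
0=\langle w\cup Np_i(E_\alpha),[E_\alpha]\rangle=c_M(\alpha).
\]

(ii) The rational Serre spectral sequence of $q:E_G\to BG$ gives an exact
sequence
\[
0\to H^k(BG;\Q)\stackrel{q^*}{\longrightarrow}H^k(E_G;\Q)\to H^k(M;\Q).
\]
So $p_i(T)=q^*\bar p$ for a unique class $\bar p$. The same sequence for
$E_\alpha$, together with \eqref{eq:c}, gives
$N\langle\bar p,\alpha\rangle=c_M(\alpha)$. Thus $\bar p\ne0$.

Let $N'$ be the product of the orders of the finite groups $H_j(M;\Z)$ for
$1\le j\le k-1$. By the integral spectral sequence, $N'$ annihilates the
cokernel of $H_k(E_G;\Z)\to H_k(BG;\Z)$. Hence $N'\bar p$ is integer-valued on
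$H_k(BG;\Z)$. Over $BG^\delta$, Lemma~\ref{lem:bott} gives
$w\cup q^*\bar p=0$, and integration along the fibre gives $\bar p=0$. So
$N'\bar p$ is the required obstruction.
\end{proof}

\subsection{Review of surgery and construction of bundles}

Put $\pi=\pi_1M$, and let $f:M\to B\pi$ be the classifying map. We write $L$
for the total Hirzebruch class, and
\[
A_\pi:\bigoplus_{j\in\Z}H_{n-4j}(B\pi;\Q)\longrightarrow L_n(\Z\pi)\otimes\Q
\]
for the rational assembly map. It is natural in $\pi$ and $4$-periodic in $n$.

Let $\mathcal N=[S^k\wedge M_+,\mathrm G/\mathrm O]$ be the group of normal
invariants of $D^k\times M$ relative to the boundary. An element
$\xi\in\mathcal N$ has an underlying stable vector bundle on $S^k\times M$, and
we define $\ell(\xi)\in H^{4*}(M;\Q)$ by
\[
L(\xi)=1+s\times\ell(\xi).
\]
The map $\mathrm G/\mathrm O\to B\mathrm O$ is an isomorphism on rational
homotopy groups, and products vanish on a suspension. Hence $\ell$ is a
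homomorphism and induces an isomorphism
$\mathcal N\otimes\Q\cong H^{4*}(M;\Q)$.

\begin{fact}\label{fact:surgery}
Let $n\ge3k+4$.
\begin{enumerate}
\item[(i)] (\cite[Chapters 10 and 13B]{Wall}, \cite{Dav}.) The surgery
obstruction $\mathcal N\to L^s_{n+k}(\Z\pi)$ is a homomorphism. Rationally, and
up to a nonzero constant, it sends $\xi$ to
\[
A_\pi\bigl(f_*\bigl((\ell(\xi)\cup L(M))\cap[M]\bigr)\bigr).
\]
Its kernel consists of the normal invariants of fibre homotopy trivialized
block bundles over $S^k$ with fibre $M$.
\item[(ii)] (Burghelea--Lashof \cite[Corollary D]{BL}, with Igusa's stable
range \cite{Igu}; compare \cite{HSS,KKR}.) The map
\[
\pi_k\bigl(\mathrm{hAut}(M)/\Diff(M)\bigr)\longrightarrow
\pi_k\bigl(\mathrm{hAut}(M)/\widetilde{\Diff}(M)\bigr)
\]
is rationally surjective. That is, a positive multiple of each block bundle in
(i) is represented by a fibre homotopy trivialized smooth fibre bundle.
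\end{enumerate}
\end{fact}

\begin{prop}\label{prop:bundle}
Let $n\ge3k+4$. Suppose that there is a class
\[
y=[M]+y_1+y_2+\cdots,\qquad y_j\in H_{n-4j}(M;\Q),
\]
with $A_\pi(f_*y)=0$. Then $c_M\ne0$.
\end{prop}

\begin{proof}
By Poincar\'e duality and the invertibility of $L(M)$, there is
$\lambda\in H^{4*}(M;\Q)$ with $(\lambda\cup L(M))\cap[M]=y$. Its component of
degree $0$ is $1$. Choose $\xi\in\mathcal N$ such that $\ell(\xi)$ is a
positive multiple of $\lambda$. By Fact~\ref{fact:surgery}(i), the surgery
obstruction of $\xi$ has finite order.

After replacing $\xi$ by a positive multiple, Fact~\ref{fact:surgery} gives a
smooth bundle $E_\alpha\to S^k$ and a fibre homotopy equivalence
$g:E_\alpha\to S^k\times M$ with normal invariant $\xi$. The stable tangent
bundle of $E_\alpha$ is $g^*(TM\pm\xi)$, the sign depending on conventions.

We have $p_j(\xi)=0$ for $0<j<i$, because $S^k\wedge M_+$ is
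$(k-1)$-connected. The coefficient of $p_i$ in $L_i$ is nonzero, and so is the
component of degree $0$ of $\ell(\xi)$. Hence $p_i(\xi)$ is a nonzero rational
multiple of $s\times1$. Since $p_i(M)=0$, it follows that
$p_i(E_\alpha)\ne0$ in $H^k(E_\alpha;\Q)$. By \eqref{eq:c},
$c_M(\alpha)\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $f_*[M]=0$ rationally, Proposition~\ref{prop:bundle} applies with
$y=[M]$, and $c_M\neq0$. By Lemmas~\ref{lem:model} and~\ref{lem:obstruction},
there is a nonzero obstruction of degree $k$, in homotopy in case (i) and in
homology in case (ii). Apply Theorem~\ref{main3} with $d=1$.
\end{proof}

\section{Essential manifolds and the Novikov conjecture}\label{sec5}

From now on $k=4$ and $G=\GG_M$.

\subsection{Higher signatures of bundles over $S^4$}

For a closed oriented manifold $W$ with a map $f:W\to B\pi$, and for
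$u\in H^*(B\pi;\Q)$, put
\[
\sign_u(W)=\langle f^*u\cup L(W),[W]\rangle .
\]
These numbers are invariants of oriented bordism over $B\pi$. The Novikov
conjecture for $\pi$ asserts that they are invariant under
orientation-preserving homotopy equivalences. It is equivalent to the
injectivity of $A_\pi$ in all degrees, and it holds for all groups if it holds
for the finitely presented ones; see \cite[Chapter 17H]{Wall} and
\cite{KM,Dav}.

\begin{lem}\label{lem:signature}
If $\pi=\pi_1M$ satisfies the Novikov conjecture, then all higher signatures of
$E_\alpha$ vanish, for every $\alpha\in\pi_4(BG)$.
\end{lem}

\begin{proof}
Note that $\pi_1E_\alpha=\pi$. Let $X$ be a closed almost parallelizable
$8$-manifold with $\sign(X)\neq0$, and take a degree one normal map $X\to S^8$.
The surgery obstruction of $S^4\times X\to S^4\times S^8$ vanishes, since both
signatures are zero. This map is therefore bordant over $S^4\times S^8$ to a
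homotopy equivalence.

Pull the bundle $E_\alpha\times S^8\to S^4\times S^8$ back to the bordism. We
find that $E_\alpha\times X$ is bordant over $B\pi$ to a manifold homotopy
equivalent to $E_\alpha\times S^8$. The Novikov conjecture gives
\[
\sign_u(E_\alpha)\sign(X)=\sign_u(E_\alpha\times S^8)=0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Part (i) was shown in the proof of Theorem~\ref{main1}.

\begin{proof}[Proof of Theorem~\ref{main2}\,{\rm(ii)}]
Choose $u\in H^n(B\pi;\Q)$ with $\langle f^*u,[M]\rangle=1$. For
$\alpha\in\pi_4(BG)$, let $\tilde u\in H^n(E_\alpha;\Q)$ be its pullback, which
restricts to $[v]$ on $M$.

\smallskip\noindent
\textbf{Step 1: characteristic numbers.}
By Lemma~\ref{lem:signature} and \eqref{eq:c},
\[
0=3N\sign_u(E_\alpha)
=\langle\tilde u\cup Np_1(E_\alpha),[E_\alpha]\rangle=c_M(\alpha).
\]
So $p_1(E_\alpha)=0$ rationally. Since $M$ is stably parallelizable, every
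Pontryagin class of $E_\alpha$ of positive degree comes from
$H^*(E_\alpha,M)$. Products vanish in that ring, as
$E_\alpha/M\simeq S^4\wedge M_+$. Hence all decomposable Pontryagin numbers of
$E_\alpha$ vanish. The remaining one, if $4$ divides $n$, vanishes because
$\sign(E_\alpha)=0$.

Put $Y_0=B\SO(n)\times K(\R,n)$. Since $n>4$,
\[
H_{n+4}(Y_0;\Q)=H_{n+4}(B\SO(n);\Q)\oplus
\bigl(H_4(B\SO(n);\Q)\otimes_\Q\R\bigr).
\]
The first summand is detected by Pontryagin monomials and, for even $n$, by the
product of $p_1$ with the Euler class. The space $H_4(B\SO(n);\Q)$ is detected
by $p_1$. We conclude:
\begin{itemize}
\item[$(*)$] for every $\alpha$, each map $E_\alpha\to Y_0$ whose first
component classifies the vertical tangent bundle sends $[E_\alpha]$ to zero in
rational homology.
\end{itemize}

\noindent
\textbf{Step 2: lifting.}
By Fact~\ref{fact:mcduff}(i), the fibre $F$ of the map $B\Gamma\to Y_0$ given
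by the normal bundle and $w$ is $(n+1)$-connected. Put $A_1=\pi_{n+2}F$ and
$A_2=\pi_{n+3}F$; we need no information about these groups. Let
$Y_2\to Y_1\to Y_0$ be the first stages of the Moore--Postnikov tower. They are
principal, with fibres $K(A_2,n+3)$ and $K(A_1,n+2)$. We base the spaces
$P_G(Y_j)$ at the image of the canonical lift $M\to B\Gamma$.

The class $\tilde u$ lifts $\alpha$ to $\alpha_0\in\pi_4(P_G(Y_0))$. The
obstruction to lifting further to $P_G(Y_1)$ is a homomorphism from
$\pi_4(P_G(Y_0))$ to
\[
\pi_3\,\mathrm{Map}(M,K(A_1,n+2))=H^{n-1}(M;A_1)\cong H_1(M;\Z)\otimes A_1 .
\]
The order of $H_1(M;\Z)$ annihilates this group. After replacing $\alpha$ by a
positive multiple, we obtain a lift $\alpha_1\in\pi_4(P_G(Y_1))$, and hence a
map $g:E_\alpha\to Y_1$.

The next obstruction is a homomorphism from $\pi_4(P_G(Y_1))$ to
$H^n(M;A_2)=A_2$. Its value on $\alpha_1$ is $\langle\kappa,g_*[E_\alpha]\rangle$,
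where $\kappa\in H^{n+4}(Y_1;A_2)$ is the $k$-invariant. We have
$H_2(Y_0;\Q)=0$, and $K(A_1,n+2)$ has no rational homology in degrees $n+3$ and
$n+4$. The Serre spectral sequence therefore shows that
\[
H_{n+4}(Y_1;\Q)\longrightarrow H_{n+4}(Y_0;\Q)
\]
is injective. By $(*)$, the class $g_*[E_\alpha]$ has finite order, and so does
the obstruction. Thus a further multiple of $\alpha$ lifts to $P_G(Y_2)$.

There are no more obstructions, because $\dim E_\alpha=n+4$. So a positive
multiple of every $\alpha$ comes from $\pi_4(P_G)=\pi_4(B\GG_M^+)$. In
particular, every obstruction $c$ of degree $4$ in homotopy is zero, and so is
$\hat c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}\,{\rm(iii)}]
There is a finitely presented group $\pi$ for which $A_\pi$ has a nonzero
kernel. By periodicity, we may write a kernel element as
\[
x=x_0+x_1+\cdots,\qquad x_j\in H_{n-4j}(B\pi;\Q),\quad x_0\neq0 .
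\]
Assembly is compatible with products with tori. Replacing $(\pi,x)$ by
$(\pi\times\Z^{16},x\times[T^{16}])$, we may assume that $n\ge16$.

Next we arrange that $b_1(\pi)=0$. Let $H$ be Higman's group, which is
infinite, finitely presented, torsion-free and acyclic \cite{DV}. If
$\gamma\in\pi$ has infinite order in $H_1(B\pi;\Z)$, form the amalgam
$\pi'=\pi*_\Z H$ identifying $\gamma$ with a nontrivial element of $H$. By the
Mayer--Vietoris sequence, $b_1(\pi')=b_1(\pi)-1$, and
$H_n(B\pi;\Q)\to H_n(B\pi';\Q)$ is injective. By naturality, the image of $x$
lies in the kernel of $A_{\pi'}$. We repeat this until $b_1=0$.

Rational framed bordism is rational homology. So, after multiplying $x$ by a
positive integer, each $x_j$ is represented by a closed stably framed manifold
$N_j\to B\pi$. Put
\[
M'=N_0\sqcup\coprod_{j\ge1}N_j\times S^{4j}.
\]
Then $[M']$ maps to $x_0$, and for $j\ge1$ the submanifold
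$N_j\times\{\mathrm{pt}\}$ maps to $x_j$. Framed surgeries over $B\pi$ on
spheres of dimensions $0$ and $1$ turn $M'$ into a connected manifold $M$ with
$\pi_1M\cong\pi$. The submanifolds $N_j\times\{\mathrm{pt}\}$ have codimension
at least $4$, so the surgeries can be done away from them.

Thus $M\in\CC$, and $M$ is rationally essential because $f_*[M]=x_0$. The class
$y=[M]+\sum_{j\ge1}[N_j\times\{\mathrm{pt}\}]$ satisfies
$A_\pi(f_*y)=A_\pi(x)=0$. By Proposition~\ref{prop:bundle} and
Lemma~\ref{lem:obstruction}(i), $c_M$ is a nonzero obstruction in homotopy.
Theorem~\ref{main3} gives a summand $\Q/\Z$ of $\pi_3(B\GG_M^+)$ on which
$\hat c_M$ is nonzero.
\end{proof}

\subsection{A remark and a question}\label{sec:question}

\begin{rem}
Theorem~\ref{main2} concerns $\pi_3(B\GG_M^+)$, which is the third homology of
the universal central extension of $\GG_M$. We make no corresponding claim for
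$H_3^{\rm gr}(\GG_M)$. In dimension three, Example~\ref{ex:three} gives a
summand $\Q/\Z$ of that group for aspherical Brieskorn spheres.
\end{rem}

The torsion not seen by the invariants $\hat c$ remains out of reach of our
method. Controlling it would require the analogue of Milnor's isomorphism
conjecture \cite{Mil}.

\medskip\noindent
\textbf{Question.}
Is the split surjection of Proposition~\ref{prop:split} an isomorphism? This
would follow if all homotopy groups of $\BGb$ were uniquely divisible.

\end{document}
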